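\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\let\pa=\partial
\let\ve=\varepsilon
\let\f=\frac
\let\D=\Delta
\let\wh=\widehat
\def\na{\nabla}
\def\ga{\gamma}
\def\la{\lambda}
\def\PP{\mathbb{P}}
\def\R{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\TT{\mathbb{T}}
\def\N{\mathbb{N}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cJ{\mathcal{J}}
\def\cQ{\mathcal{Q}}
\def\cW{\mathcal{W}}
\def\dive{\mathop{\rm div}\nolimits}
\def\rad{\mathop{\rm rad}\nolimits}
\def\eqdefa{\buildrel\hbox{\footnotesize def}\over =}
\newcommand{\andf}{\quad\hbox{and}\quad}
\newcommand{\with}{\quad\hbox{with}\quad}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

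\title[Upper bounds for the analyticity radius]
{On a Schottky theorem and upper bounds for the analyticity radius of 3-D Navier-Stokes and Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove an analogue of Schottky's theorem for the three dimensional incompressible Navier-Stokes and Euler equations. There is a universal differential polynomial $\cQ$, not identically zero on divergence-free fields, such that every solution with viscosity $\nu\ge0$ which is holomorphic in a domain of $\CC^4$ satisfies
$$\sup_K|u|\le\Bigl(2+\nu+\f1{\sup_K|\cQ(u)|}\Bigr)^{C}$$
on each compact subset $K$, with $C$ independent of $u$ and $\nu$. As a consequence, a real analytic solution for which $\cQ(u)$ is nonzero at a single point has complex singularities at almost every time. For the Navier-Stokes equations, we bound the time average of the analyticity radius from above by a length measured on the real flow, times a logarithm which cannot be removed. For both equations, we show that a blow-up at which $\cQ(u)$ does not degenerate forces the analyticity strip to close along a sequence of times. For the Navier-Stokes equations in $\R^3$, this non-degeneracy is automatic for generic initial data.
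\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the question of how far into the complex domain one can continue a solution of the $3$-D incompressible system
\begin{equation*}
(NS_\nu)\qquad \left\{\begin{array}{l}
\displaystyle \pa_t u+u\cdot\na u-\nu\D u+\na P=f, \\
\displaystyle \dive u=0.
\end{array}\right.
\end{equation*}
The unknowns are the velocity $u=(u^1,u^2,u^3)$ and the pressure $P$. The viscosity is $\nu\ge0$, and the force $f$ is zero unless otherwise stated. We write $(NS)$ for the Navier-Stokes case $\nu=1$ and $(E)$ for the Euler case $\nu=0$. The family $(NS_\nu)$ has two scalings. If $u$ is a solution and $\tau,\rho>0$, then so is
\beq\label{scale}
w(t,x)\eqdefa\f\tau\rho\,u(t_0+\tau t,x_0+\rho x),\qquad\hbox{with viscosity}\quad \nu\tau\rho^{-2}.
\eeq

Let $\cD$ be $\R^3$ or $\TT^3=(\R/2\pi\mathbb Z)^3$. The analyticity radius of $a\in L^2(\cD)$ is
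$$\rad(a)\eqdefa\sup\bigl\{\rho\ge0:\ e^{\rho|D|}a\in L^2(\cD)\bigr\}\in[0,\infty].$$
A divergence-free $u_0\in H^\ga(\cD)$, $\ga\ge\f12$, generates a unique strong solution of $(NS)$ on a maximal interval $[0,T^*[$. This solution is analytic in $(t,x)$ for $t>0$; see Masuda \cite{Ma67}, Giga \cite{Giga}, Foias and Temam \cite{FT}, Gruji\'c and Kukavica \cite{GK}, and the book \cite{LR}. Its radius is the exponential decay rate of the Fourier spectrum, and for this reason it serves as a dissipation length in the theory of turbulence. The classical lower bound $c\sqrt t$ was improved by Herbst and Skibsted \cite{HS}, by Chemin, Gallagher and Zhang \cite{CGZ}, and then by Li and Zhang:

\begin{thm}[see Theorem 1.2 of \cite{LZ}]\label{thLZ}
{\sl If $u_0\in H^\ga(\R^3)$ and $\ga>\f12$, then for all small $t>0$,
$$\rad(u(t))\ge\sqrt{(2\ga-1)\,t\,\bigl(|\ln t|+\ln|\ln t|\bigr)}.$$}
\end{thm}

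Upper bounds are much less understood. There is strong numerical evidence that real solutions of $(NS)$ and $(E)$ have complex singularities; see \cite{BFPRT,FMB}. The rigorous results of which we are aware concern other equations or complex data. Herbst and Skibsted \cite{HS} treat the vector Burgers equation, and Li and Sinai \cite{LS} construct complex-valued solutions of $(NS)$ which blow up. Chen, Li, Nguyen and Zhang \cite{CLNZ} study model equations with energy cancellation. Closest to our subject, Li, Nguyen and Zhang \cite{LNZ} determine the sharp short-time radius for the scalar model $\pa_tu-\D u=|D|(u^2)$. They use the positivity of $\wh u$, and point out that cancellations prevent their argument from covering $(NS)$. These cancellations can be total: shear flows and Beltrami flows provide entire solutions of any amplitude.

\begin{rmk}\label{S1rmk1}
This leaves the following questions for the true equations.
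\begin{enumerate}
\item[(i)] Which solutions have complex singularities?
\item[(ii)] Is $\rad(u(t))$ bounded from above by a length which can be read off the real flow? Do complex singularities survive a perturbation of the data?
\item[(iii)] Must the analyticity strip close if the solution blows up?
\end{enumerate}
The analyticity-strip method \cite{SSF,FMB} rests on a positive answer to (iii). However, the analytic existence theory \cite{BB} uses a bound for $u$ in the strip, and does not by itself exclude that the strip stays open while $u$ becomes large inside it. Bustamante and Brachet \cite[Hypothesis 3]{BuBr} take such a bound as a working hypothesis.
\end{rmk}

The common difficulty is that holomorphy is a qualitative property, which comes with no estimate. Our aim is to show that, for solutions of $(NS_\nu)$ outside a thin algebraic set, it does imply an estimate.

\begin{defi}\label{S1def1}
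{\sl \begin{enumerate}
\item[(1)] Let $\Omega\subset\CC^4$ be open, with coordinates $z=(t,x)$. We call $u$ a holomorphic solution of $(NS_\nu)$ in $\Omega$ if $u,f:\Omega\to\CC^3$ are holomorphic, $\dive u=0$, and the field $\na P\eqdefa f+\nu\D u-\pa_tu-u\cdot\na u$ is curl-free.
\item[(2)] A polynomial $\cQ(u)$ in the space derivatives $\pa_x^\alpha u^i$ is of type $(d,s)$ if each of its monomials has $d$ factors and $s$ derivatives in total.
\end{enumerate}}
\end{defi}

By the identity theorem, a holomorphic extension of a real solution to a connected open set is a holomorphic solution. Our main result is purely local.

\begin{thm}\label{thm1}
{\sl Let $N\ge2$, and let $\cJ$ be any set of at least $10^5N^2$ of the derivatives $\pa_x^\alpha u^i$ with $2\le|\alpha|\le N$. There is a nonzero polynomial $\cQ$ in the elements of $\cJ$, with integer coefficients and of some type $(d,s)$, $s\ge 2d>0$, with the following property. For every connected open set $\Omega\subset\CC^4$ and every compact set $K\subset\Omega$, there is $C=C(\cQ,\Omega,K)$ such that, for all $\nu\ge0$, every holomorphic solution of $(NS_\nu)$ in $\Omega$ with force $f$ satisfies
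\beq\label{Schottky}
\sup_K|u|\le\Bigl(2+\nu+\sup_\Omega|f|+\f1{\sup_K|\cQ(u)|}\Bigr)^C
\eeq
and
\beq\label{Landau}
\sup_K|\cQ(u)|\le\bigl(2+\nu+\sup_\Omega|f|\bigr)^C.
\eeq}
\end{thm}

We call a polynomial with these properties \emph{admissible}. A solution is \emph{non-degenerate} if $\cQ(u)\not\equiv0$ for some admissible $\cQ$.

\begin{rmk}\label{S1rmk2}
\begin{enumerate}
\item[(1)] The estimates \eqref{Schottky} and \eqref{Landau} correspond to the theorems of Schottky and Landau on holomorphic functions which omit two values. If $f=0$ and $u$ is holomorphic for $|t-t_0|<\tau$, $|x-x_0|<\rho$, then \eqref{scale} and \eqref{Landau} give
\beq\label{Landau2}
\tau^d\rho^{s-d}\,|\cQ(u)(t_0,x_0)|\le\bigl(2+\nu\tau\rho^{-2}\bigr)^{C(\cQ)}.
\eeq
Thus finitely many derivatives at one real point limit the domain of holomorphy.

\item[(2)] Take $N=10^6$ and let $\cJ$ consist of all derivatives of $u^1$ of orders $2$ to $N$. We denote the resulting polynomial by $\cQ_1$. Every jet of $u^1$ at a point is attained by a field $(\pa_2\psi,-\pa_1\psi,0)$ with $\psi\in C_c^\infty$. Hence $\cQ_1$ does not vanish identically on real divergence-free fields.

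\item[(3)] The divergence-free jets of orders $2$ to $N$ form a space of dimension $\sim N^3/3$. The common zero set of the admissible polynomials on this space has dimension less than $10^5N^2$, because any $10^5N^2$ coordinates are algebraically dependent on it. The order $N^2$ is optimal. Indeed, by \eqref{Landau2} this set contains the jets of the entire solutions $(0,0,a(t,x_1,x_2))$, where $a$ is a trigonometric polynomial with $\pa_ta=\nu\D a$.
\end{enumerate}
\end{rmk}

Concerning question (i), we obtain a theorem of Picard type. It involves no boundary condition and no growth condition.

\begin{thm}\label{thm2}
{\sl Let $\nu\ge0$, and let $u$ be a real analytic solution of $(NS_\nu)$ in $I\times O$, where $I$ is an open interval and $O\subset\R^3$ is open and connected. Suppose that $u(t,\cdot)$ extends to an entire function for all $t$ in a set of positive measure. Then $\cQ(u)\equiv0$ for every admissible $\cQ$.}
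\end{thm}

\begin{rmk}\label{S1rmk3}
In particular, $\rad(u(t))<\infty$ for almost every $t\in]0,T^*[$ whenever $u_0\in H^\infty$ and $\cQ_1(u_0)$ is nonzero at one point. The same holds for $(E)$ with analytic periodic data. The data of non-degenerate solutions of $(NS)$ form an open and dense subset of the divergence-free fields in $H^\ga$. Openness follows from continuous dependence and smoothing. For density, note that $\cQ_1(u_0+\ve w)(0)$ is a nonzero polynomial in $\ve$ if $u_0$ is smooth and $\cQ_1(w)(0)\ne0$.
\end{rmk}

Our answer to question (ii) is the following.

\begin{thm}\label{thm3}
{\sl Let $u$ be a strong solution of $(NS)$ on $[0,T^*[\times\cD$.
\begin{enumerate}
\item[(1)] There is an absolute constant $c_0>0$ with the following property. Let $\cQ$ be admissible of type $(d,s)$, and suppose that
\beq\label{hyp}
0<\tau<t_0<T^*,\qquad\|u(t_0-\tau)\|_{L^\infty}\le U\andf\tau U^2\le c_0.
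\eeq
If $\cQ(u(t_0))\not\equiv0$, then
\beq\label{upper}
\f1{2c_0\tau}\int_{t_0-c_0\tau}^{t_0+c_0\tau}\rad(u(t))\,dt\le C(\cQ)\,\la\ln\Bigl(2+\f\la{U\tau}\Bigr),
\eeq
where $\la\eqdefa\bigl(U^d/\|\cQ(u(t_0))\|_{L^\infty}\bigr)^{1/s}$.
\item[(2)] Let $\cD=\TT^3$, let $u$ be non-degenerate, and let $I$ be an open interval with compact closure in $]0,T^*[$. If $u_k$ are strong solutions with $u_k(0)\to u(0)$ in $H^\ga$, then
\beq\label{usc}
\limsup_{k\to\infty}\ \inf_{t\in I}\rad(u_k(t))\le\inf_{t\in I}\rad(u(t)).
\eeq
\end{enumerate}}
\end{thm}

\begin{rmk}\label{S1rmk4}
\begin{enumerate}
\item[(1)] The length $\la$ is a higher order version of the Taylor microscale $U/\|\na u\|$. For $\tau=c_0U^{-2}$, the right-hand side of \eqref{upper} is comparable to $\la\ln(2+U\la)$, and $U\la$ is the Reynolds number at scale $\la$.

\item[(2)] The logarithm is necessary. On $\TT^3$, let $u_0=\ve w$, where $w$ is a trigonometric polynomial with $\cQ(w)\not\equiv0$, and fix a small $t_0=2\tau$. As $\ve\to0$, we may take $U\approx\ve$, and then $\la\approx1$. For $\rho=c(w)|\ln\ve|$, the norm $\|e^{\rho|D|}u_0\|_{H^1}$ is small, so the Gevrey estimate of \cite{FT} gives $\rad(u(t))\ge\rho$. Both sides of \eqref{upper} are therefore of order $|\ln\ve|$.

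\item[(3)] Herbst and Skibsted \cite{HS} study lower semicontinuity of the radius with respect to the data. The inequality \eqref{usc} goes in the opposite direction.
\end{enumerate}
\end{rmk}

Finally we turn to question (iii). No bound on an analytic norm is assumed.

\begin{thm}\label{thm4}
{\sl \begin{enumerate}
\item[(1)] Let $u$ be a strong solution of $(NS)$ on $\cD$ with $T^*<\infty$. Suppose that, for some admissible $\cQ$ and some $x_0\in\cD$,
\beq\label{nondeg}
\liminf_{t\to T^*}|\cQ(u)(t,x_0)|>0.
\eeq
Then
\beq\label{close}
\liminf_{t\to T^*}\ |\ln(T^*-t)|\,\rad(u(t))<\infty.
\eeq
\item[(2)] Let $\ga>\f32$. The divergence-free fields in $H^\ga(\R^3)$ contain a dense $G_\delta$ set $\cG$ such that \eqref{close} holds whenever $u_0\in\cG$ and $T^*<\infty$. The set $\cG$ is invariant under the addition of compactly supported divergence-free $H^\ga$ fields.
\item[(3)] Let $u$ be an analytic solution of $(E)$ on $\TT^3$ with lifespan $T^*<\infty$. Then either $\liminf_{t\to T^*}\rad(u(t))=0$, or $\|\cQ(u(t))\|_{L^\infty}\to0$ as $t\to T^*$ for every admissible $\cQ$.
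\end{enumerate}}
\end{thm}

\begin{rmk}\label{S1rmk5}
\begin{enumerate}
\item[(1)] The point $x_0$ may lie far from the singular set, and nothing is assumed about the type or the rate of the blow-up.
\item[(2)] We do not classify the degenerate solutions. Our polynomials come from a finite but enormous linear system, and we cannot evaluate them on a prescribed flow such as the Taylor-Green vortex. The results above also do not decide whether the constant $2\ga-1$ in Theorem \ref{thLZ} is optimal.
\end{enumerate}
\end{rmk}

Let us explain the idea behind Theorem \ref{thm1}. At most points where a holomorphic function has large size $M$, its derivatives are not much larger than $M$. At such points $u$ is close to a stationary Euler flow. The $N$-jets of stationary flows, corrected to first order in $M^{-1}$, depend on $O(N^2)$ parameters, whereas general jets depend on about $N^3/3$. A counting argument then gives a polynomial of degree $d$ which vanishes to order greater than $d/2$ on these special jets. The jet of $u$ lies within relative distance $M^{-2}$ of them, so that \emph{$\cQ(u)$ is small where $u$ is large}. Since $\ln|\cQ(u)|$ is subharmonic, this limits the size of $u$.

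The tools come from value distribution theory. The proof of Schottky-type theorems through the lemma on the logarithmic derivative is classical \cite{Hay}, and so is the application of that lemma to differential equations \cite{Clu}. The principle that entire curves annihilate jet differentials which vanish at infinity belongs to the theory of Green and Griffiths \cite{GG}; see also \cite{Dem}. Auxiliary polynomials are produced by counting as in Siegel's lemma, and the passage from real to complex time is a form of Hartogs' lemma. Our contribution is the existence of such a polynomial for $(NS_\nu)$, and its consequences.

We close the introduction by fixing some notation.\\

\noindent{\bf Notations:}
\begin{itemize}
\item The letters $C$ and $c$ stand for positive constants which may change at each occurrence and may depend on $\cQ$. In Section 4 they may also depend on the fixed solution under study.
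\item $B(a,r)$ is the open Euclidean ball in $\CC^3$ or $\CC^4$, $B_r\eqdefa B(0,r)\subset\CC^4$, and $D(t_0,r)$ is the open disc in $\CC$.
\item $\Sigma_\rho\eqdefa\{x\in\CC^3:|{\rm Im}\,x|<\rho\}$. Functions on $\TT^3$ are regarded as periodic functions on $\R^3$.
\item $\pa_z^\beta$ is a derivative in all four variables, and $\PP$ is the Leray projector.
\end{itemize}

\section{The local case: holomorphic solutions in $\CC^4$}

This section is devoted to Theorem \ref{thm1}. The equations enter the proof only through the next proposition, which is pointwise and algebraic.

\begin{prop}\label{S2prop1}
{\sl Let $\cJ=\{X_1,\dots,X_n\}$ be as in Theorem \ref{thm1}. There are a nonzero polynomial $\cQ\in\mathbb Z[X_1,\dots,X_n]$ of type $(2n,s)$ and constants $A,m$ such that every holomorphic solution of $(NS_\nu)$ satisfies, at every point,
\beq\label{point}
(1+|u|)\,|\cQ(u)|\le AS^A\with S\eqdefa1+\nu+\sum_{|\beta|\le m}\Bigl(\f{|\pa_z^\beta u|}{1+|u|}+|\pa_z^\beta f|\Bigr).
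\eeq}
\end{prop}

\begin{proof} The argument has three steps.\\

\noindent{\bf Step 1.} The elimination of $\pa_1$.\\

Put $g\eqdefa\nu\D u-\pa_tu$. Where $u^1\ne0$, the system $(NS_\nu)$ can be written as
\beq\label{rules}
\begin{split}
\pa_1u^1&=-\pa_2u^2-\pa_3u^3,\\
\pa_1u^i&=(u^1)^{-1}\bigl(-u^2\pa_2u^i-u^3\pa_3u^i-\pa_iP+g^i+f^i\bigr),\qquad i=2,3,\\
\pa_1P&=u^1(\pa_2u^2+\pa_3u^3)-u^2\pa_2u^1-u^3\pa_3u^1+g^1+f^1.
\end{split}
\eeq
We regard $\nu$, $\pa_t^j\pa_x^\alpha u^i$, $\pa_t^j\pa_x^\alpha f^i$, and $\pa_t^j\pa_x^\alpha P$ (the last only for $\alpha\ne0$) as independent indeterminates, and we allow negative powers of $u^1$. We give \emph{weight} $1$ to the $u^i$ and all their derivatives, weight $2$ to the derivatives of $P$, and weight $0$ to $\nu$, to the $f^i$ and to their derivatives. The weight of a monomial is the sum of the weights of its factors. In each line of \eqref{rules}, and in each derivative of such a line, the terms coming from $g$ have weight one less than the left-hand side, and those coming from $f$ have weight two less. All other terms have the same weight as the left-hand side.

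Start from $X_\ell\in\cJ$, which has weight $1$. Whenever a monomial of weight $\ge0$ has a factor containing $\pa_1$, replace that factor by the corresponding derivative of \eqref{rules}, and expand. Monomials of negative weight are left alone.

A monomial of weight $\ge0$ which arises in this way has used no term coming from $f$, and at most one term coming from $g$. Thus it does not contain $f$. Moreover, if $b$ is its exponent of $\nu$ and $j$ is its total number of time derivatives, then
\beq\label{weight}
\hbox{weight}+b+j=1.
\eeq
Let $k$ be its total number of derivatives $\pa_1$. A substitution lowers $k$ by one, except in the terms coming from $\nu\D u$. In those terms it raises $k$ by at most one, and raises $b$ by one. So the integer $k+2(1-b)$, which lies between $0$ and $N+2$, decreases at each substitution, and the process stops after at most $N+2$ generations. Each substitution increases by at most one the number of factors which are $u^2$, $u^3$ or derivatives of them. Only the term $\nu\D u$ increases the total number of space derivatives, and it does so by one.

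We arrive at an identity
\beq\label{FE}
X_\ell=F_\ell+E_\ell,
\eeq
valid for all holomorphic solutions at points where $u^1\ne0$. Here $F_\ell$ and $E_\ell$ are fixed finite sums of monomials with integer coefficients. The monomials of $E_\ell$ have weight $\le-1$. Those of $F_\ell$ have weight $0$ or $1$, satisfy \eqref{weight}, and contain neither $\pa_1$ nor $f$. Each of them has at most $N+1$ space derivatives and at most $N+3$ factors equal to $u^2$ or $u^3$. Permuting the indices cyclically, we get two similar decompositions, valid where $u^2\ne0$ and where $u^3\ne0$.\\

\noindent{\bf Step 2.} The choice of $\cQ$.\\

We look for a homogeneous $\cQ$ of degree $2n$ such that, for each of the three decompositions,
\beq\label{vanish}
(\pa_X^\kappa\cQ)(F_1,\dots,F_n)=0\qquad\hbox{for all $\kappa\in\N^n$ with $|\kappa|\le n$},
\eeq
identically in the indeterminates. This is a homogeneous linear system, with integer coefficients, for the coefficients of $\cQ$. For each decomposition and each $\kappa$, there is one equation for every monomial which can occur in a product of $2n-|\kappa|$ of the $F_\ell$.

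By \eqref{weight}, the exponent of $u^1$ in such a monomial is determined by the other exponents. The exponents of the six indeterminates $\nu,u^2,u^3,\pa_tu^1,\pa_tu^2,\pa_tu^3$ lie between $0$ and $2n(N+3)$, which allows at most $(6Nn)^6$ choices. The remaining factors have the form
$$\pa_t^j\pa_2^p\pa_3^q\,\phi\with j\in\{0,1\},\quad p+q\ge1,\quad\phi\in\{u^1,u^2,u^3,P\},$$
and they carry at most $2n(N+1)\le3Nn$ space derivatives in all. For any $0<\sigma\le1$, the number of such products is at most
$$e^{3Nn\sigma}\prod_{p+q\ge1}\bigl(1-e^{-\sigma(p+q)}\bigr)^{-8}.$$
Since $(1-e^{-y})^{-1}\le1+y^{-1}$ for $y>0$, the logarithm of the infinite product equals
$$8\sum_{k\ge1}\f1k\Bigl(\bigl(1-e^{-k\sigma}\bigr)^{-2}-1\Bigr)\le8\sum_{k\ge1}\f3{k^2\sigma^2}\le\f{40}{\sigma^2}.$$
There are $\binom{2n}n\le4^n$ multi-indices $\kappa$. Taking $\sigma=(12N)^{-1}$, we find that the total number of equations is at most
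\beq\label{eqs}
3\cdot4^n\,(6Nn)^6\exp\Bigl(\f n4+5760N^2\Bigr).
\eeq

On the other hand, the number of monomials of degree $2n$ in $X_1,\dots,X_n$ is
$$\binom{3n-1}{n-1}=\f13\binom{3n}n\ge\f{(27/4)^n}{3(3n+1)}.$$
Each has between $4n$ and $2Nn$ derivatives. Hence, for some $s\ge4n$, at least $(27/4)^n/(24Nn^2)$ of them are of type $(2n,s)$. We take their coefficients as unknowns. As $\ln\f{27}{16}>\f12$, the number of unknowns exceeds \eqref{eqs} provided that
$$\f n4\ge5760N^2+\ln\bigl(72Nn^2(6Nn)^6\bigr).$$
For $n\ge10^5N^2$, the right-hand side is at most $0.06\,n+16+12\ln n<n/4$. Thus \eqref{vanish} has a nonzero rational solution of type $(2n,s)$, and hence an integer one.\\

\noindent{\bf Step 3.} The proof of \eqref{point}.\\

Let $m\ge N$ exceed by at least two the order of every derivative occurring in the three decompositions \eqref{FE}. Fix a point and put $M\eqdefa\max_i|u^i|$. If $M\le1$, then $|X_\ell|\le3S$ and \eqref{point} is clear. Otherwise we may suppose that $M=|u^1|>1$. The derivatives of $u$ of order at most $m$ are bounded by $3SM$, while $\nu$ and the derivatives of $f$ are bounded by $S$. By the equation, the derivatives of $P$ which occur are bounded by $CS^2M^2$. Hence each monomial of weight $k$ in \eqref{FE} is bounded by $CS^CM^k$, so that
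$$|F_\ell|\le CS^CM\andf|E_\ell|\le CS^CM^{-1}.$$
Taylor's formula and \eqref{vanish} now give
$$|\cQ(u)|=\Bigl|\sum_{n<|\kappa|\le2n}\f{(\pa_X^\kappa\cQ)(F)}{\kappa!}E^\kappa\Bigr|\le CS^C\sum_{n<|\kappa|\le2n}M^{2n-2|\kappa|}\le CS^CM^{-2}.$$
This implies \eqref{point}.
\end{proof}

To control $S$ in the mean, we use an elementary substitute for the lemma on the logarithmic derivative. Its proof is deferred to the end of the section.

\begin{lem}\label{S2lem1}
{\sl Let $r,h>0$ with $r+2\sqrt h\le1$. Let $v$ be continuous and subharmonic in $B_{r+2\sqrt h}$, with $0\le v\le L$, and put $v_h(z)\eqdefa\sup_{B(z,h)}v$. Then
$$\int_{B_r}(v_h-v)\,dz\le CL\sqrt h.$$}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm1}] Let $\cQ$ be given by Proposition \ref{S2prop1}. We may assume that $\|f\|\eqdefa\sup_\Omega|f|$ is finite and that $\cQ(u)\not\equiv0$ on $K$. Set
$$v\eqdefa\ln(1+|u|)\andf\Lambda(a)\eqdefa\ln\Bigl(2+\nu+\|f\|+\f1{|\cQ(u)(a)|}\Bigr).$$
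The functions $v$ and $\ln|\cQ(u)|$ are plurisubharmonic, hence subharmonic in $\R^8$.\\

\noindent{\bf Step 1.} The estimate in a ball.\\

Suppose that $\Omega=B_1$ and $\Lambda(0)<\infty$. Let $L(r)\eqdefa\sup_{B_r}v$, which is finite for $r<1$. Fix $\f12\le r_1<r_2\le\f34$, put $\delta\eqdefa(r_2-r_1)/3$ and $r\eqdefa r_1+\delta$, and let $0<\sqrt h\le\delta$. Cauchy's inequalities on balls of radius $h$ show that
$$S\le Ch^{-m}\,(2+\nu+\|f\|)\,e^{v_h-v}\qquad\hbox{in }B_r.$$
Taking logarithms in \eqref{point}, we obtain
$$v+\ln|\cQ(u)|\le C\bigl(\Lambda(0)+|\ln h|+v_h-v\bigr)\qquad\hbox{in }B_r.$$
The mean of $\ln|\cQ(u)|$ over $B_r$ is at least $\ln|\cQ(u)(0)|\ge-\Lambda(0)$. Integrating and using Lemma \ref{S2lem1}, we get
$$\int_{B_r}v\,dz\le C\bigl(\Lambda(0)+|\ln h|+\sqrt h\,L(r_2)\bigr).$$
As $v$ is non-negative and subharmonic, $L(r_1)\le C\delta^{-8}\int_{B_r}v\,dz$. The choice $\sqrt h=c\delta^8$, with $c$ small, therefore gives
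$$L(r_1)\le\f12L(r_2)+C(r_2-r_1)^{-9}\Lambda(0).$$
We iterate this inequality along the radii $\f34-\f14\vartheta^k$, $k\ge0$, where $\vartheta^9=\f23$. Since $L(\f34)<\infty$, we conclude that
\beq\label{ball}
L(1/2)\le C\Lambda(0)\sum_{k\ge0}(3/4)^k\le C\Lambda(0).
\eeq

\noindent{\bf Step 2.} The propagation along a chain of balls.\\

Let $B(a,r_0)\subset\Omega$ and $\Lambda(a)<\infty$. The dilation $z\mapsto a+r_0z$ multiplies $\nu$, $f$ and $\cQ(u)$ by fixed powers of $r_0$. So \eqref{ball} and Cauchy's inequalities yield a constant $C_1=C_1(\cQ,r_0)$ such that
\beq\label{ball2}
v\le C_1\Lambda(a)\ \hbox{ in }B(a,r_0/2)\andf\ln|\cQ(u)|\le C_1\Lambda(a)\ \hbox{ in }B(a,r_0/4).
\eeq
The non-negative function $C_1\Lambda(a)-\ln|\cQ(u)|$ has mean at most $(C_1+1)\Lambda(a)$ over $B(a,r_0/4)$. Therefore every ball of radius $r_0/16$ contained in $B(a,r_0/4)$ has a point $a'$ with
\beq\label{step}
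\Lambda(a')\le C_2\Lambda(a),\qquad C_2=C_2(\cQ,r_0)\ge1.
\eeq

Choose a connected compact set $K'$ with $K\subset K'\subset\Omega$, and $r_0$ such that the $2r_0$-neighborhood of $K'$ lies in $\Omega$. Cover $K'$ by finitely many balls, say $J$, of radius $r_0/16$ and centered on $K'$. Their intersection graph is connected. If $a$ belongs to one of these balls, then that ball and all those which meet it lie in $B(a,r_0/4)$. Let $a_0$ be a maximum point of $|\cQ(u)|$ on $K$. By \eqref{step}, each of the balls contains a point where $\Lambda\le C_2^J\Lambda(a_0)$. By \eqref{ball2}, $v\le C_1C_2^J\Lambda(a_0)$ on their union. This is \eqref{Schottky}.

For \eqref{Landau}, we may assume that $\sup_K|\cQ(u)|\ge1$. We then apply \eqref{Schottky} on a compact neighborhood of $K$ and use Cauchy's inequalities. Theorem \ref{thm1} is proved.
\end{proof}

\begin{rmk}\label{S2rmk1}
Let $\Omega=D(0,1)\times\Sigma_1$ and $y\in\R^3$. We may take $r_0=\f12$ and cover the segment from $0$ to $(0,y)$ by $J\le C(1+|y|)$ balls, one of them centered at $(0,y)$. This gives
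\beq\label{chain}
\ln(1+|u(0,x)|)\le e^{C(1+|y|)}\Lambda(0)\qquad\hbox{for }x\in B(y,1/32).
\eeq
\end{rmk}

\begin{proof}[Proof of Lemma \ref{S2lem1}] Put $k\eqdefa\sqrt h$, and let $\bar v(z)$ be the mean of $v$ over $B(z,k+h)$. If $z\in B_r$ and $|\zeta-z|<h$, then $B(\zeta,k)\subset B(z,k+h)$. The sub-mean value inequality gives
$$v(\zeta)\le(1+k)^8\,\bar v(z)\le\bar v(z)+CLk.$$
By Fubini's theorem,
$$\int_{B_r}\bar v\,dz\le\int_{B_{r+k+h}}v\,dz\le\int_{B_r}v\,dz+CLk,$$
and the lemma follows.
\end{proof}

\section{The regular case: $t<T^*$}

In this section we prove Theorems \ref{thm2} and \ref{thm3}. The radius is defined at real times, whereas Theorem \ref{thm1} needs a complex neighborhood in time. The next lemma bridges this gap. We allow the constant $-\infty$ as a subharmonic function.

\begin{lem}\label{S3lem1}
{\sl There is a function $\theta(\ve)\ge1$, defined for small $\ve>0$ and tending to $1$ as $\ve\to0$, such that any sequence of subharmonic functions $\varphi_k\le0$ on $D(t_0,R)$ satisfies
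$$\f1{2\ve R}\int_{t_0-\ve R}^{t_0+\ve R}\liminf_{k\to\infty}(-\varphi_k(t))\,dt\le\theta(\ve)\,\liminf_{k\to\infty}\ \inf_{D(t_0,\ve R)}(-\varphi_k).$$}
\end{lem}

\begin{proof} Take $t_0=0$ and $R=1$. By Fatou's lemma, it suffices to show that every superharmonic $\psi\ge0$ on the unit disc satisfies
\beq\label{harnack}
\f1{2\ve}\int_{-\ve}^\ve\psi\,dt\le\theta(\ve)\inf_{D(0,\ve)}\psi.
\eeq
By the Riesz decomposition (see \cite{Ran}), $\psi$ is the sum of a non-negative harmonic function and a positive superposition of the Green functions $G_\zeta(t)=\ln|(1-\bar\zeta t)/(t-\zeta)|$. It is enough to check \eqref{harnack} for each of these.

If $\psi$ is harmonic in $D(0,\sqrt\ve)$, Harnack's inequality gives \eqref{harnack} with constant $1+O(\sqrt\ve)$. There remains $G_\zeta$ with $|\zeta|<\sqrt\ve$. Put $\ell\eqdefa-\ln(\ve+|\zeta|)\ge\f12|\ln\ve|-\ln2$. On $D(0,\ve)$ we have
$$G_\zeta(t)=-\ln|t-\zeta|+O(1)\ge\ell-C.$$
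The mean of $-\ln|t-\zeta|$ over $[-\ve,\ve]$ is at most $\ell+\ln3$ if $|\zeta|\ge2\ve$, and at most $1-\ln\ve\le\ell+C$ otherwise. So \eqref{harnack} holds with $\theta(\ve)=1+C/|\ln\ve|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}] Let $t_0$ be a density point of the given set of times, and let $x_0\in O$. For some $R,r,M>0$, the function $u$ is holomorphic and bounded by $M$ in $D(t_0,R)\times B(x_0,r)$. Expand $u(t,x_0+y)=\sum_kp_k(t,y)$ in homogeneous polynomials of $y$, and set
$$\varphi_k(t)\eqdefa\f1k\ln\Bigl(M^{-1}\sup_{|y|\le r}|p_k(t,y)|\Bigr)\le0.$$
The logarithm of the norm of a holomorphic function is subharmonic, so each $\varphi_k$ is subharmonic. Moreover $\varphi_k(t)\to-\infty$ whenever $u(t,\cdot)$ is entire. By Lemma \ref{S3lem1}, $\varphi_k\to-\infty$ uniformly in $D(t_0,\ve R)$. Thus $u$ extends to a holomorphic solution in $D(t_0,\ve R)\times\CC^3$. At any point of this set, we apply \eqref{Landau2} with $\tau$ fixed and let $\rho\to\infty$. Since $s>d$, we find that $\cQ(u)=0$ there. By analyticity, $\cQ(u)\equiv0$ in $I\times O$.
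\end{proof}

For strips we have the following quantitative version of this extension.

\begin{prop}\label{S3prop1}
{\sl Let $u:D(t_0,R)\to L^2(\cD)$ be bounded and holomorphic, and let $\bar\rho\in]0,\infty]$ be the mean of $\rad(u(t))$ over $]t_0-\ve R,t_0+\ve R[$. Then $u$ extends holomorphically to $D(t_0,\ve R)\times\Sigma_{\bar\rho/\theta(\ve)}$.}
\end{prop}

\begin{proof} We may assume that $\|u(t)\|_{L^2}\le1$. Let $\Pi_k$ be the Fourier projection onto $k\le|\xi|<k+1$, and set $\varphi_k(t)\eqdefa k^{-1}\ln\|\Pi_ku(t)\|_{L^2}$. These functions are subharmonic and non-positive, and $\rad(u(t))=\liminf_k(-\varphi_k(t))$ by the root test. Each $\Pi_ku$ is holomorphic in $D(t_0,R)\times\CC^3$, and for $k\ge1$,
$$|\Pi_ku(t,x)|\le C(k+1)^{\f32}\exp\bigl((k+1)|{\rm Im}\,x|+k\varphi_k(t)\bigr).$$
By Lemma \ref{S3lem1}, the series $\sum_k\Pi_ku$ converges locally uniformly in the stated domain.
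\end{proof}

We next recall the classical local theory for bounded solutions; compare \cite{Giga,GK,LR}.

\begin{lem}\label{S3lem2}
{\sl There is an absolute constant $c_1>0$ with the following property. Let $u$ be a strong solution of $(NS)$, let $0<t_1<T^*$, and let $\|u(t_1)\|_{L^\infty}\le U$. Then $T^*\ge t_1+c_1U^{-2}$, and
\beq\label{smooth}
\|\na^ku(t_1+\tau)\|_{L^\infty}\le C_kU\tau^{-\f k2}\qquad\hbox{for }0<\tau<c_1U^{-2},\ k\ge0.
\eeq
Moreover $\zeta\mapsto u(t_1+\zeta)$ extends to a bounded holomorphic function with values in $L^2\cap L^\infty$ on the sector $|\arg\zeta|<\f\pi4$, $|\zeta|<c_1U^{-2}$.}
\end{lem}

For the last assertion, recall that in this sector the kernels of $e^{\zeta\D}$ and $e^{\zeta\D}\PP\dive$ have $L^1$ norms at most $C$ and $C|\zeta|^{-\f12}$. Hence the Picard iterates of
$$u(t_1+\zeta)=e^{\zeta\D}u(t_1)-\zeta\int_0^1e^{(1-\sigma)\zeta\D}\PP\dive(u\otimes u)(t_1+\sigma\zeta)\,d\sigma,$$
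which are holomorphic, converge uniformly in $L^2\cap L^\infty$ when $|\zeta|U^2$ is small.

We now fix $c_0\le\min(\f14,\f{c_1}2)$ so small that $\theta(2c_0)\le2$. Under \eqref{hyp}, the disc $D(t_0,\tau/2)$ lies in the above sector with vertex $t_1=t_0-\tau$. Let $\bar\rho$ denote the left-hand side of \eqref{upper}. Proposition \ref{S3prop1} with $R=\tau/2$ and $\ve=2c_0$ shows that
\beq\label{ext}
T^*\ge t_0+\f\tau2,\quad\hbox{and $u$ is a holomorphic solution in }D(t_0,c_0\tau)\times\Sigma_{\bar\rho/2}.
\eeq

The last ingredient is a local Bernstein inequality.

\begin{lem}\label{S3lem3}
{\sl Let $x_0\in\R^3$, $L\ge1$, and let $a$ be holomorphic in $B(x_0,\rho)\subset\CC^3$. Suppose that $|a|\le Ue^L$ in this ball and $|a|\le U$ at its real points. Then $|\na^ka|\le C_kU(L/\rho)^k$ in $B(x_0,c\rho/L)$.}
\end{lem}

\begin{proof} Let $x\in\R^3$ with $|x-x_0|<\rho/2$, and let $\omega$ be a real unit vector. We apply the two-constants theorem to $\zeta\mapsto a(x+\zeta\omega)$ in the upper half-disc of radius $\rho/2$. The harmonic measure of the arc at the point $iy$ is at most $Cy/\rho$. Thus $|a(x+iy\omega)|\le Ue^{CLy/\rho}$. It follows that $|a|\le eU$ in $B(x_0,2c\rho/L)$, and we conclude by Cauchy's inequalities.
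\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}] We treat the two assertions in turn.\\

\noindent{\bf Step 1.} The proof of \eqref{upper}.\\

By \eqref{smooth}, $\la\ge c\sqrt\tau$. We may assume that $\bar\rho\ge2\la$. Let $\rho$ be any finite number with $\la\le\rho\le\bar\rho/2$, and choose $x_0$ such that
\beq\label{x0}
|\cQ(u)(t_0,x_0)|\ge\f12U^d\la^{-s}.
\eeq
Define $w$ by \eqref{scale}, with $c_0\tau$ in place of $\tau$. By \eqref{ext}, $w$ is a holomorphic solution in $D(0,1)\times\Sigma_1$. Its viscosity is $c_0\tau\rho^{-2}\le C$, and
$$|\cQ(w)(0)|\ge\f12\Bigl(\f{c_0U\tau}\rho\Bigr)^d\Bigl(\f\rho\la\Bigr)^s\ge\f12\Bigl(\f{c_0U\tau}\rho\Bigr)^d.$$
We apply \eqref{Schottky} to $w$ and return to $u$. This gives
$$|u(t_0,\cdot)|\le Ue^L\ \hbox{ in }B(x_0,\rho/2)\with L\eqdefa C\ln\Bigl(2+\f\rho{U\tau}\Bigr)\ge1.$$
At real points $|u(t_0,\cdot)|\le CU$ by \eqref{smooth}. Lemma \ref{S3lem3} then yields $|\cQ(u)(t_0,x_0)|\le CU^d(L/\rho)^s$. Comparing with \eqref{x0}, we obtain
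$$\f\rho\la\le C\ln\Bigl(2+\f\rho{U\tau}\Bigr)\le C\ln\f\rho\la+C\ln\Bigl(2+\f\la{U\tau}\Bigr).$$
Since $C\ln y\le\f y2+C'$ for $y\ge1$, it follows that $\rho\le C\la\ln(2+\la/(U\tau))$. Letting $\rho$ increase to $\bar\rho/2$ proves \eqref{upper}.\\

\noindent{\bf Step 2.} The proof of \eqref{usc}.\\

Let $0<\rho_1<\rho_2$ be smaller than the left-hand side of \eqref{usc}, and let $t_0\in I$. Along a subsequence, $\rad(u_k(t))\ge\rho_2$ on $I$. By continuous dependence, $u_k\to u$ uniformly on $I\times\TT^3$, together with all space derivatives. By Lemma \ref{S3lem2}, the $u_k$ are bounded holomorphic $L^2$-valued functions on a common disc $D(t_0,R)$, whose real diameter lies in $I$. Choose $\ve$ with $\theta(\ve)\le\rho_2/\rho_1$. Proposition \ref{S3prop1} shows that all the $u_k$ are holomorphic in $\Omega\eqdefa D(t_0,\ve R)\times\Sigma_{\rho_1}$.

Since $u$ is analytic and non-degenerate, some admissible $\cQ$ satisfies $\cQ(u)\ne0$ at a real point of $\Omega$. At this point $|\cQ(u_k)|$ is bounded below for large $k$. By \eqref{Schottky}, the sequence $u_k$ is locally bounded in $\Omega$. Montel's theorem provides a holomorphic extension of $u$ to $\Omega$, which is periodic. Hence $\rad(u(t_0))\ge\rho_1$, and \eqref{usc} follows.
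\end{proof}

\section{The singular case: $t\to T^*$}

It remains to prove Theorem \ref{thm4}. We write $T$ for $T^*<\infty$. For $(NS)$ on $\R^3$, the energy inequality gives $u\in L^3$ and $P\in L^{\f32}$ on $]0,T[\times\R^3$. The $\ve$-regularity theorem (\cite{CKN}; see also \cite[Lemma 2.2]{ESS}) then provides $R_0>0$ such that
\beq\label{far}
\sup\bigl\{|\na^ku(t,x)|:\ T/2\le t<T,\ |x|\ge R_0\bigr\}<\infty\qquad\hbox{for all }k\ge0.
\eeq
We first show that \eqref{nondeg} can be enforced by the behavior of the datum at infinity.

\begin{prop}\label{S4prop1}
{\sl Let $\ga>\f32$. There is a dense $G_\delta$ set $\cG$ of divergence-free fields in $H^\ga(\R^3)$, invariant under the addition of compactly supported ones, with the following property. If $u_0\in\cG$ and $T^*<\infty$, then \eqref{nondeg} holds for $\cQ_1$ and some $x_0$.}
\end{prop}

\begin{proof} Let $\cW$ be a countable set of divergence-free $C_c^\infty$ fields, dense among such fields for the uniform norm. For $w\in\cW$ and $k\ge1$, let $\cG_{w,k}$ be the set of $u_0$ for which there exist $a\in]0,1/k[$ and $y\in\R^3$ with
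\beq\label{tail}
|y|\ge a^{-2}\andf\sup_{|x-y|\le|y|/2}|u_0(x)-a\,w(x-y)|<a^2.
\eeq
This set is open because $H^\ga\subset L^\infty$. It is dense because it contains $\phi+a\,w(\cdot-y)$ whenever $\phi\in C_c^\infty$ is divergence-free, $a$ is small and $|y|\ge a^{-2}$. We let $\cG\eqdefa\bigcap_{w,k}\cG_{w,k}$, which is a dense $G_\delta$ set by Baire's theorem. The sets $\cG_{w,k}$ decrease in $k$, and the balls in \eqref{tail} escape to infinity as $k\to\infty$. So $\cG$ has the stated invariance.

Let $u_0\in\cG$ and $T<\infty$. Distinct derivatives of a Gaussian are linearly independent. Hence the jet of $e^{T\D}\pa_2\psi$ at the origin, up to any fixed order, takes all possible values as $\psi$ ranges over $C_c^\infty$. By density we may fix $w\in\cW$ with
\beq\label{wchoice}
\cQ_1(e^{T\D}w)(0)\ne0.
\eeq
Take $(a,y)$ as in \eqref{tail} with $a$ small. The constants below do not depend on $(a,y)$. Set
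$$O\eqdefa\{x\in\R^3:|x-y|\le|y|/2\}\andf\varpi(x)\eqdefa a\,(1+|x-y|)^{\f12}.$$
Then $\varpi\ge\f12$ outside $O$, so that $|u_0|\le C\varpi$ everywhere. Also $\varpi(x')\le\varpi(x)(1+|x-x'|)^{\f12}$.

By \eqref{far} and $u\in C([0,T/2];L^\infty)$, we have $|u|\le C$ for $0\le t<T$ and $|x|\ge R_0$. In particular the function
$$\mu(t)\eqdefa\sup_{|x|\ge R_0}|u(t,x)|/\varpi(x)$$
is bounded on $[0,T[$. The kernel $\Gamma$ of $e^{t\D}\PP\dive$ satisfies $|\Gamma(t,x)|\le C(\sqrt t+|x|)^{-4}$ (see \cite{LR}), whence
\beq\label{kernel}
\int_{\R^3}|\Gamma(t,x)|(1+|x|)^{\f34}\,dx\le Ct^{-\f12}\qquad\hbox{for }0<t<T.
\eeq
Consider Duhamel's formula at a point of $O$. The region $|x'|<R_0$ contributes at most $CT\|u_0\|_{L^2}^2|y|^{-4}\le Ca^8$ to the nonlinear term. In the remaining region, $|u|^2\le C\mu\varpi$. At points outside $O$ with $|x|\ge R_0$, we simply have $|u|/\varpi\le C$. Altogether,
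$$\mu(t)\le C+C\int_0^t(t-t')^{-\f12}\mu(t')\,dt',$$
and the singular Gronwall inequality gives $\mu\le C$ on $[0,T[$.

We use Duhamel's formula once more, now with $|u|^2\le C\varpi^{\f32}$ for $|x'|\ge R_0$. In view of \eqref{tail}, \eqref{kernel} and the Gaussian decay of the heat kernel, we get
$$\sup_{|x-y|\le1}\bigl|u(t,x)-a\,(e^{t\D}w)(x-y)\bigr|\le Ca^{\f32}\qquad\hbox{for }0\le t<T.$$
For $t\ge T/2$, every space derivative of this difference is bounded on the same ball, independently of $(a,y)$, by \eqref{far}. By interpolation, each fixed derivative is therefore $O(a^{\f54})$. If $d$ is the degree of $\cQ_1$, we obtain
$$a^{-d}\cQ_1(u)(t,y)=\cQ_1(e^{t\D}w)(0)+O(a^{\f14})\qquad\hbox{uniformly for }T/2\le t<T.$$
By \eqref{wchoice}, the point $x_0=y$ satisfies \eqref{nondeg} when $a$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}] Assertion (2) follows from (1) and Proposition \ref{S4prop1}. We prove (1) and (3).\\

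\noindent{\bf Step 1.} The Navier-Stokes equations.\\

By Lemma \ref{S3lem2}, $\|u(t)\|_{L^\infty}\to\infty$ as $t\to T$. So there is a sequence of times $t_0\to T$ along which
$$U\eqdefa\|u(t_0)\|_{L^\infty}=\max_{T/2\le t\le t_0}\|u(t)\|_{L^\infty}\to\infty.$$
For $U$ large, \eqref{hyp} holds with $\tau\eqdefa c_0U^{-2}$. Choose $x_1$ with $|u(t_0,x_1)|=U$. By \eqref{far}, or by periodicity, we may take $|x_1-x_0|\le C$. With $\bar\rho$ as in \eqref{ext}, put $\rho\eqdefa\min(1,\bar\rho/2)$. We claim that
\beq\label{claim}
\rho\le C/\ln U.
\eeq

We may assume that $\rho\ge1/\ln U$. Define $w$ by \eqref{scale}, with $c_0\tau$ in place of $\tau$. By \eqref{ext}, $w$ is a holomorphic solution in $D(0,1)\times\Sigma_1$, and its viscosity is at most $1$. By \eqref{nondeg}, $|\cQ(w)(0)|\ge U^{-C}$. We apply \eqref{chain} to $w$ with $y=(x_1-x_0)/\rho$, and find that
$$|u(t_0,\cdot)|\le Ue^L\ \hbox{ in }B(x_1,\rho/32)\with L\eqdefa e^{C/\rho}\ln U.$$
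Lemma \ref{S3lem3} gives $|\na u(t_0,\cdot)|\le CUL/\rho$ in $B(x_1,c\rho/L)$. After decreasing $c$, we have $|u(t_0,\cdot)|\ge U/2$ at the real points of this ball. The energy inequality then implies that $U^2(\rho/L)^3\le C$. Thus
$$U^{\f23}\le C\rho^{-1}e^{C/\rho}\ln U,$$
which proves \eqref{claim}.

For $U$ large, \eqref{claim} gives $\bar\rho\le C/\ln U$. Hence $\rad(u(t))\le C/\ln U$ for some $t$ with $|t-t_0|<c_0\tau$. By \eqref{ext}, $T-t\ge\tau/4$, so that $|\ln(T-t)|\le C\ln U$. These times $t$ tend to $T$, and \eqref{close} follows.\\

\noindent{\bf Step 2.} The Euler equations.\\

Let $\|a\|_\sigma\eqdefa\sum_{\xi\in\mathbb Z^3}e^{\sigma|\xi|}|\wh a(\xi)|$. For $0\le\sigma'<\sigma$ one has
$$\|\PP(a\cdot\na b)\|_{\sigma'}\le C(\sigma-\sigma')^{-1}\|a\|_\sigma\|b\|_\sigma.$$
The abstract Cauchy-Kowalevski theorem \cite{Nis} (see also \cite{BB,BH}) therefore gives the following. If $\|u(t_0)\|_\sigma\le U$, then $u$ extends to $D(t_0,c\sigma/U)$ as a bounded holomorphic function for the norm $\|\cdot\|_{\sigma/2}$. In particular $T-t_0\ge c\sigma/U$.

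Suppose that both alternatives in (3) fail. Then $\rad(u(t))\ge8r>0$ for all $t$ near $T$. Moreover there are an admissible $\cQ$, a number $q>0$ and a sequence of times $t_0\to T$ with $\|\cQ(u(t_0))\|_{L^\infty}\ge q$. For such a time, put
$$L\eqdefa2\ln\bigl(e+\|u(t_0)\|_r\bigr)<\infty\andf\sigma\eqdefa r/L\le r/2.$$
Splitting the sum at $|\xi|=L/r$ and using the conservation of energy, we get
$$\|u(t_0)\|_\sigma\le CL^{\f32}\|u_0\|_{L^2}+e^{-L/2}\|u(t_0)\|_r\le CL^{\f32}.$$
So $u$ is a bounded holomorphic $L^2$-valued function on $D(t_0,R)$, where
\beq\label{life}
R\eqdefa cL^{-\f52}\le T-t_0.
\eeq
For $t_0$ close to $T$, we have $\rad(u(t))\ge8r$ on the real diameter of this disc. By Proposition \ref{S3prop1}, $u$ is holomorphic in $D(t_0,\tau)\times\Sigma_{4r}$, where $\tau\eqdefa2c_0R$. We apply \eqref{Schottky} to $w(t,x)\eqdefa\tau u(t_0+\tau t,x)$, with the fixed sets
$$\Omega=D(0,1)\times\Sigma_{4r}\andf K=\{0\}\times\bigl\{x:\ {\rm Re}\,x\in[0,2\pi]^3,\ |{\rm Im}\,x|\le2r\bigr\}.$$
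Since $\sup_K|\cQ(w)|\ge q\tau^d$, we obtain $|u(t_0,x)|\le L^C$ for $|{\rm Im}\,x|\le2r$. Hence $|\wh u(t_0,\xi)|\le CL^Ce^{-2r|\xi|}$, and so $\|u(t_0)\|_r\le CL^C$. By the definition of $L$, this means that $L\le C+C\ln L$. Thus $L$ is bounded along the sequence $t_0\to T$, which contradicts \eqref{life}. The proof of Theorem \ref{thm4} is complete.
\end{proof}

\end{document}
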